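\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dr}{\partial}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Err}{\mathsf{Err}}
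\newcommand{\Var}{\operatorname{Var}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\WC}{W^{\mathsf C}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Thin quantum waveguides in arbitrary magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The magnetic Dirichlet Laplacian in a bent and twisted tube of width $\eps$ in $\R^d$ is compared with a Schr\"odinger operator on the reference curve. We prove that every magnetic field acts as a non-negative scalar potential, with a norm resolvent error $O(\eps)$ that is uniform over all locally square integrable vector potentials. This rate is optimal. For smooth fields of intensity $\eps^{-\delta}$ the potential is explicit for every real $\delta$. All possible limits as $\eps\to0$ are classified.
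\end{abstract}

\section{Introduction}

Let $\Omega_\eps\subset\R^d$, $d\geq2$, be the tube swept out by a cross section $\eps\omega$ moving along an unbounded curve $\gamma$. We study the low-energy behaviour, for small $\eps$, of the Dirichlet realization of
\begin{equation}\label{mag}
(-i\nabla+\A)^2\qquad\mbox{on}\qquad L^2(\Omega_\eps),
\end{equation}
where the vector potential $\A$ may depend on $\eps$ in any way.

When $\A=0$, one subtracts the first transverse energy and obtains in the limit an operator $-\dr_s^2+V$ on the curve. Bending contributes a negative term to $V$ and twisting a positive one; see Duclos and Exner \cite{DE}, Bouchitt\'e, Mascarenhas and Trabucho \cite{BMT}, and \cite{KS}. A fixed magnetic field survives in the limit only through the restriction of $\A$ to the limiting set. This was shown for closed curves in \cite{Gr,BOV} and for hypersurfaces in \cite{KRT}.

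The work closest to ours is that of Krej\v{c}i\v{r}\'{\i}k and Raymond \cite{KR}. They take $d=2,3$, a simply connected cross section, and a smooth compactly supported field multiplied by $b=\eps^{-\delta}$ with $\delta\leq1$. They prove that the field disappears in the norm resolvent limit if $\delta<1$, and that it produces an additional potential, with error $O(\eps)$, if $\delta=1$. The regime $\eps b\gg1$ is left aside there. Haag, Lampart and Teufel \cite{HLT} treat much more general geometries, with smooth fields and $b\in\{1,\eps^{-1}\}$. The large field limit in a planar strip of fixed width is a different problem, for which we refer to \cite{BLRR}.

One of the questions behind \cite{KR} is how far a magnetic field resembles twisting, that is, a repulsive potential. We show that it always does. No assumption on the size, regularity or support of the field is needed, and the dimension and the cross section are arbitrary.
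\begin{itemize}
\item For every $\A\in L^2_\loc$ there is a potential $W\geq0$ such that, after a change of gauge, \eqref{mag} is approximated by $-\dr_s^2+V+W$. The resolvent error is at most $C\eps$, with $C$ independent of $\A$ (Theorem~\ref{thm-all}). No other choice of $W\geq0$ and of the gauge gives a better uniform rate (Proposition~\ref{prop-opt}).
\item For smooth fields of intensity at most $\eps^{-\delta}$, with any $\delta\in\R$, the same error is achieved by an explicit potential (Theorem~\ref{thm-smooth}). A limiting model exists for every $\delta$, and every positive integer is a critical exponent (Corollary~\ref{cor-delta}).
\item The limits that magnetic fields can produce are exactly those given by non-negative measures together with Dirichlet conditions on a closed set (Corollary~\ref{cor-limits}).
\end{itemize}

The usual reductions project on a ground state of the cross section, as in the abstract scheme of \cite{KRRS}. This fails for general fields (Remark~\ref{rem-osc}). We use instead a minimizer of a Ginzburg--Landau functional in which only the \emph{total} density of each cross section is penalized, and $W$ is the deficit of this density. Recovering a potential from a constraint on the density is an idea of density functional theory \cite{Li}. We also use the ground state substitution, as in \cite{EK,KR}, and Widman's hole-filling argument \cite{Wi}. For smooth fields we need one-dimensional versions of estimates of Fefferman--Phong \cite{Fe} and Shen \cite{Sh}, which we prove in the required form.

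Section~\ref{sec-main} contains the statements. Arbitrary fields are treated in Section~\ref{sec-all} and smooth fields in Section~\ref{sec-smooth}. Section~\ref{sec-lim} deals with the limiting models and with optimality.

\section{Main results}\label{sec-main}

\subsection{Waveguides and vector potentials}

Let $\omega\subset\R^{d-1}$ be any bounded connected open set. Let $\la_1<\la_2$ be its first two Dirichlet eigenvalues, $J>0$ the normalized ground state, and $\Pi$ the orthogonal projection on $J$. We use the probability measure $\mathrm d\nu=J^2\dx\tau$, with mean $\av{v}=\int v\dx\nu$ and variance $\Var v=\|v-\av v\|_\nu^2$. Inner products are antilinear in the first argument. The space $H^1_\nu=\{v: Jv\in H^1_0(\omega)\}$ contains the constants, and its elements satisfy
\begin{equation}\label{gs}
\int_\omega|\nabla(Jv)|^2\dx\tau=\la_1\|v\|_\nu^2+\|\nabla v\|_\nu^2,\qquad(\la_2-\la_1)\Var v\leq\|\nabla v\|_\nu^2 .
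\end{equation}

The curve $\gamma:\R\to\R^d$ is parameterized by arc length and carries an orthonormal frame $(T=\gamma',M_2,\dots,M_d)$ with
\[
T'=\sum_j\kappa_jM_j,\qquad M_j'=-\kappa_jT+\sum_l\Theta_{lj}M_l .
\]
We assume that the curvature vector $\kappa$ and the antisymmetric twisting matrix $\Theta$ belong to $W^{1,\infty}(\R)$. We put $\Phi(s,t)=\gamma(s)+\sum_jt_jM_j(s)$ and $\Omega_\eps=\Phi(\R\times\eps\omega)$, and we assume that $\Phi$ is injective on $\R\times\eps\omega$.

For $\A\in L^2_\loc(\Omega_\eps;\R^d)$, the operator \eqref{mag} is defined by closing its quadratic form on $C_0^\infty(\Omega_\eps)$. We denote by $\cL_{\eps,\A}$ its image in $L^2(\R\times\omega)$ under the unitary map
\[
\psi\mapsto\eps^{(d-1)/2}h^{1/2}\psi(\Phi(s,\eps\tau)),\qquad h=1-\eps\,\kappa(s)\cdot\tau .
\]
The potential in tubular coordinates is $\cA=(\cA_1,\cA_\perp)={}^tD\Phi\,\A(\Phi)$.

For a potential $W\geq0$ on $\R$ we set
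\[
\cT_W=-\dr_s^2+V+W,\qquad V(s)=-\frac{|\kappa(s)|^2}4+\int_\omega|\Theta(s)\tau\cdot\nabla J|^2\dx\tau .
\]
Let $K_0=1+2\|V\|_\infty$. For $K\geq K_0$ and a real measurable function $\varphi$ on $\R\times\omega$, the quantity to be estimated is
\[
\Err_K(\eps,\A;W,\varphi)=\Big\|e^{-i\varphi}\big(\cL_{\eps,\A}-\eps^{-2}\la_1+K\big)^{-1}e^{i\varphi}-(\cT_W+K)^{-1}\otimes\Pi\Big\| .
\]
The formulation in \cite{KR} has the resolvent of $\cT_W+\eps^{-2}(-\Delta_\omega^{\mathsf{Dir}}-\la_1)$ as its second term. The two versions differ by at most $C(\eps^{-2}+K)^{-1}\leq C\eps K^{-1/2}$, which is within all our error bounds.

\subsection{Arbitrary fields}

We stretch the tube to unit width by setting
\begin{equation}\label{alpha}
\alpha(s,\tau)=\eps\,\cA(\eps s,\eps\tau),\qquad D=(D_s,D_\tau)=\nabla+i\alpha .
\end{equation}
For a function $u$ on $\R\times\omega$ let
\[
\rho_u(s)=r_u(s)^2=\|u(s,\cdot)\|_\nu^2,\qquad e_u(s)=\|Du(s,\cdot)\|_\nu^2 .
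\]
For an interval $I$, let $\cH(I)$ be the completion of the restrictions of $C_0^\infty(\R\times\omega)$ to $I\times\omega$ in the norm $(\int_Ie_u+\rho_u)^{1/2}$. No condition is imposed at the ends of $I$. We write $\cH=\cH(\R)$, and $u\in\cH_\loc$ if $u\in\cH(I)$ for all bounded $I$. For bounded $I$ we define
\[
\cG_I(u)=\int_I\Big(e_u+\frac12(1-\rho_u)^2\Big)\dx s,\qquad u\in\cH(I).
\]

\begin{definition}\label{def-GL}
A \emph{Ginzburg--Landau state} is a function $g$ which, along some sequence $R\to\infty$, is the limit of minimizers of $\cG_{(-R,R)}$, in $L^2(I\times\omega,\mathrm ds\dx\nu)$ for every bounded $I$. The associated potential and phase are
\[
W(s)=\eps^{-2}\big(1-\rho_g(s/\eps)\big),\qquad\varphi(s,\tau)=\arg g(s/\eps,\tau),
\]
where $\arg0=0$.
\end{definition}

Such states always exist, and $0\leq W\leq\eps^{-2}$ (Proposition~\ref{prop-GL}). They need not be unique, and any of them may be used below.

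\begin{theorem}[Arbitrary fields]\label{thm-all}
There exist $\eps_0,C>0$, depending only on $\omega$ and on the $W^{1,\infty}$ norms of $\kappa$ and $\Theta$, with the following property. For all $\eps\in(0,\eps_0)$, all $\A\in L^2_\loc(\Omega_\eps;\R^d)$ and all $K\geq K_0$, the pair $(W,\varphi)$ of Definition~\ref{def-GL} satisfies
\[
\Err_K(\eps,\A;W,\varphi)\leq C\eps K^{-1/2}.
\]
\end{theorem}

The decay in $K$ lets us reach all energies that are small compared with the transverse gap. We write $\E_n$ for the $n$-th min-max value of an operator.

\begin{corollary}\label{cor-ev}
There exist $\eps_0,c,C>0$, independent of $\A$ and $n$, such that for $\eps<\eps_0$ and $\E_n(\cT_W)\leq c\eps^{-2}$,
\[
\big|\E_n(\cL_{\eps,\A})-\eps^{-2}\la_1-\E_n(\cT_W)\big|\leq C\eps\big(1+|\E_n(\cT_W)|\big)^{3/2}.
\]
\end{corollary}

We make no claim about the fine structure of the spectrum at distances of order $\eps^{-2}$ or more above $\eps^{-2}\la_1$.

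\begin{proposition}[Optimality]\label{prop-opt}
Let $\kappa=0$, $\Theta=0$ and $K\geq1$, with $d$ and $\omega$ arbitrary. There exist $\A_0\in C_0^\infty(\R^d;\R^d)$ and $c>0$ such that, for $\A_\eps(x)=\eps^{-1}\A_0(x/\eps)$ and small $\eps$,
\[
\Err_K(\eps,\A_\eps;W,\varphi)\geq c\eps
\]
for every non-negative $W\in L^1_\loc(\R)$ and every real measurable $\varphi$.
\end{proposition}

\subsection{Smooth fields}

We now multiply a fixed potential $\A$ by a real number $b$, and we assume the following.
\begin{itemize}
\item[(S)] For some $r_0>0$, $\cA$ is smooth on $\R\times\{|t|<r_0\}$, and the field $\cB_{jl}=\dr_j\cA_l-\dr_l\cA_j$ is bounded there together with all its derivatives.
\end{itemize}
This holds under the hypotheses of \cite{KR}. After a change of gauge we may take the radial gauge
\begin{equation}\label{radial}
\cA_1(s,t)=\sum_{l\geq2}t_l\int_0^1\cB_{l1}(s,yt)\dx y,\qquad\cA_j(s,t)=\sum_{l\geq2}t_l\int_0^1y\,\cB_{lj}(s,yt)\dx y\quad(j\geq2).
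\end{equation}

\begin{definition}\label{def-C}
Let $p(s,\tau)=b\cA(s,\eps\tau)$. Let $\phi(s,\cdot)\in H^1_\nu$ be the minimizer of $\|p_\perp(s,\cdot)+\nabla_\tau\phi\|_\nu$ with zero mean. The \emph{Coulomb gauge potential} is
\[
\WC=\|p_\perp+\nabla_\tau\phi\|_\nu^2+\Var(p_1+\eps\dr_s\phi).
\]
\end{definition}

\begin{theorem}[Smooth fields]\label{thm-smooth}
Assume {\rm(S)} and \eqref{radial}, and let $\delta\in\R$. There exist $\eps_0,C>0$ such that for all $\eps\in(0,\eps_0)$, $|b|\leq\eps^{-\delta}$ and $K\geq K_0$,
\[
\Err_K(\eps,b\A;\WC,\varphi)\leq C\eps K^{-1/2},\qquad\mbox{where}\quad\varphi(s)=-\int_0^s\av{p_1(y,\cdot)}\dx y .
\]
Corollary~\ref{cor-ev} also holds with $\WC$ in place of $W$, with constants that may now depend on $\cB$ and $\delta$.
\end{theorem}

\begin{remark}\label{rem-osc}
The formula for $\WC$ cannot be used for all fields. In a straight strip, $\cA=(\eta^{-1}t\cos(s/\eta^2),0)$ is gauge equivalent to $(0,-\eta\sin(s/\eta^2))$. Its effect therefore vanishes as $\eta\to0$ with $\eps$ fixed. However, for $b=1$ one has $\WC=\eps^2\eta^{-2}\cos^2(s/\eta^2)\Var\tau$, whose local averages diverge.
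\end{remark}

\subsection{Limiting models}

Let $O\subset\R$ be open and let $\mu$ be a non-negative Radon measure on $O$. We denote by $\cT_{O,\mu}$ the operator in $L^2(O)$ associated with the form
\[
\int_O(|f'|^2+V|f|^2)\dx s+\int_O|f|^2\dx\mu,\qquad f\in H^1_0(O)\cap L^2(\mu).
\]
Its resolvent is extended by zero to $L^2(\R)$. We say that $\cL_{\eps,\A}$ \emph{tends to} $\cT_{O,\mu}$, strongly or in norm, if for suitable phases $\varphi$ and all $K\geq K_0$,
\[
e^{-i\varphi}(\cL_{\eps,\A}-\eps^{-2}\la_1+K)^{-1}e^{i\varphi}\longrightarrow(\cT_{O,\mu}+K)^{-1}\otimes\Pi
\]
in that sense.

Under (S), let $\cA^{[j]}(s,\cdot)$, $j\geq1$, be the homogeneous term of degree $j$ in the Taylor expansion of \eqref{radial} at $t=0$. We put
\[
W_j(s)=\Var\cA_1^{[j]}(s,\cdot)+\min_{\phi\in H^1_\nu}\big\|\cA^{[j]}_\perp(s,\cdot)+\nabla\phi\big\|_\nu^2 .
\]
Let $O_\delta$ be the largest open set on which $\cA^{[j]}=0$ for all $j<\delta$. Equivalently, it is the largest open part of the curve on which all derivatives of the field of order less than $\delta-1$ vanish, the field itself being the derivative of order zero.

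\begin{corollary}[Every exponent]\label{cor-delta}
Assume {\rm(S)} and that $\cB=0$ for large $|s|$. For every $\delta\in\R$, the operator $\cL_{\eps,\eps^{-\delta}\A}$ tends in norm to $\cT_{O_\delta,\mu}$ as $\eps\to0$. Here $\mu=W_\delta\dx s$ if $\delta$ is a positive integer, and $\mu=0$ otherwise.
\end{corollary}

\begin{remark}
For $\delta\leq1$ we have $O_\delta=\R$, and we recover the limits of \cite{KR} up to a gauge. If $d=2$ and $\omega=(-1,1)$, then $W_1$ is the squared field multiplied by $\int_{-1}^1\tau^2\cos^2(\pi\tau/2)\dx\tau=\frac13-\frac2{\pi^2}$; the arXiv version of \cite{KR} prints this constant with a plus sign. If $d=3$, the coefficient of the squared longitudinal field is $\min_\phi\|\frac12(-\tau_3,\tau_2)+\nabla\phi\|_\nu^2$, which is positive. For $\delta<1$ we have $\WC=O(\eps^{2-2\delta})$, so the field can be dropped with an error $O(\eps+\eps^{2-2\delta})$. For $0<\delta<1$ this improves the bound $O(\eps^{1-\delta})$ of \cite{KR}.
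\end{remark}

\begin{corollary}[All limits]\label{cor-limits}
\begin{enumerate}
\item[\rm(i)] Let $\eps_n\to0$ and let $\A_n\in L^2_\loc$ be arbitrary. A subsequence of $\cL_{\eps_n,\A_n}$ tends strongly to some $\cT_{O,\mu}$. The convergence is in norm if $\cA_n=0$ for $|s|>R_0$, with $R_0$ independent of $n$.
\item[\rm(ii)] Every $\cT_{O,\mu}$ is the strong limit of such a sequence, with smooth $\cA_n$.
\end{enumerate}
\end{corollary}

In particular, a field can create repulsive $\delta$-interactions and Dirichlet decoupling, but it cannot create an attractive interaction. The pairs $(O,\mu)$ are the one-dimensional case of the relaxed Dirichlet problems of Dal Maso and Mosco \cite{DM}.

\subsection{Comparison of resolvents}

We shall use three standard facts.

\begin{lemma}\label{lem-abs}
Let $S$ be a self-adjoint operator with positive lower bound and form $\mathfrak q$.
\begin{enumerate}
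\item[\rm(i)] If the form of $\tilde S$ has the same domain and lies between $\Lambda^{-1}\mathfrak q$ and $\Lambda\mathfrak q$, then $\|S^{-1}-\tilde S^{-1}\|\leq(\Lambda-1)\|S^{-1}\|$.
\item[\rm(ii)] Given a vector $\xi$ and $u_0$ in the form domain, put $\cR(v)=\langle v,\xi\rangle-\mathfrak q(v,u_0)$. Then
\[
\langle\xi,S^{-1}\xi\rangle=2\Re\langle\xi,u_0\rangle-\mathfrak q(u_0)+\sup_{v\neq0}\frac{|\cR(v)|^2}{\mathfrak q(v)} .
\]
\item[\rm(iii)] If $\|R_1\|,\|R_2\|\leq1/K$ and $\|V\|\leq K/2$, then
\[
\|R_1(1+VR_1)^{-1}-R_2(1+VR_2)^{-1}\|\leq4\|R_1-R_2\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Inversion reverses form inequalities, which gives (i). In (ii) we have $\cR(v)=\mathfrak q(v,S^{-1}\xi-u_0)$. The supremum thus equals $\mathfrak q(S^{-1}\xi-u_0)$, and we expand this expression. The difference in (iii) equals $(1+R_1V)^{-1}(R_1-R_2)(1+VR_2)^{-1}$.
\end{proof}

\section{Proofs for arbitrary fields}\label{sec-all}

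In this section the constants $C,c>0$ do not depend on $\eps$, $K$ or the vector potential. Unless another measure is displayed, norms of functions on $\R\times\omega$ are taken with respect to $\mathrm ds\dx\nu$. The diamagnetic inequality $|\nabla|u||\leq|(\nabla+i\alpha)u|$ holds for each partial derivative separately \cite[Thm.~7.21]{LL}.

\subsection{Reduction to a straight tube}

Let $D^\eps_s=\dr_s+i\cA_1(s,\eps\tau)$ and $D^\eps_\tau=\nabla_\tau+i\eps\cA_\perp(s,\eps\tau)$, and put
\[
q_\eps(u)=\|D_s^\eps u\|^2+\eps^{-2}\|D_\tau^\eps u\|^2,\qquad\mathcal N^2=q_\eps(u)+\|u\|^2 .
\]

\begin{lemma}\label{lem-geom}
Let $\mathcal Q$ be the form of $\cL_{\eps,\A}$. For small $\eps$ and every Lipschitz function $u$ with compact support in $\R\times\omega$,
\[
\big|\mathcal Q(Ju)-\eps^{-2}\la_1\|u\|^2-q_\eps(u)-\langle u,Vu\rangle\big|\leq C\eps\,\mathcal N^2 .
\]
\end{lemma}

\begin{proof}
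Put $X=\dr_s-\Theta\tau\cdot\nabla_\tau$ and $X_\cA=D^\eps_s-\Theta\tau\cdot D^\eps_\tau$. The derivatives along $T$ and $M_j$ become $h^{-1}X$ and $\eps^{-1}\dr_{\tau_j}$. After an integration by parts in $\tau$ we get
\[
\mathcal Q(\psi)=\iint\Big(h^{-2}\Big|X_\cA\psi-\frac{Xh}{2h}\psi\Big|^2+\eps^{-2}|D^\eps_\tau\psi|^2-\frac{|\kappa|^2}{4h^2}|\psi|^2\Big)\dx s\dx\tau .
\]
Take $\psi=Ju$. As in \eqref{gs}, the middle term contributes exactly $\eps^{-2}(\la_1\|u\|^2+\|D^\eps_\tau u\|^2)$.

Since $v\nabla J=\nabla(Jv)-J\nabla v$, formula \eqref{gs} also gives
\begin{equation}\label{hardy}
\|v\nabla J\|_{L^2(\omega)}\leq C(\|v\|_\nu+\|\nabla v\|_\nu),\qquad v\in H^1_\nu .
\end{equation}
Write $X_\cA\psi=JX_\cA u-Yu$ with $Y=\Theta\tau\cdot\nabla J$. By \eqref{hardy} applied to $|u|$, this function has norm at most $C\mathcal N$ in $L^2(\mathrm ds\dx\tau)$. Moreover $h-1$ and $Xh$ are $O(\eps)$, and $\|D_\tau^\eps u\|\leq\eps\mathcal N$. Up to $O(\eps\mathcal N^2)$ we may therefore replace $h$ by $1$, $Xh$ by $0$ and $X_\cA u$ by $D^\eps_su$. The first term of $\mathcal Q$ becomes
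\[
\|D^\eps_su\|^2+\iint Y^2|u|^2\dx s\dx\tau-\iint JY\dr_s|u|^2\dx s\dx\tau .
\]
The vector field $\Theta'\tau$ is divergence free. Integrating by parts in $s$ and then in $\tau$, we get
\[
-\iint JY\dr_s|u|^2\dx s\dx\tau=-\frac12\iint\Theta'\tau\cdot\nabla_\tau|u|^2\dx s\dx\nu=O(\eps\mathcal N^2).
\]
Finally, write $|u|=\av{|u|}+v$ for fixed $s$. By \eqref{gs} and \eqref{hardy}, $\|v\|_\nu+\|Yv\|_{L^2(\omega)}\leq C\|D^\eps_\tau u\|_\nu$. Hence
\[
\Big|\int_\omega Y^2|u|^2\dx\tau-\|u\|_\nu^2\int_\omega Y^2\dx\tau\Big|\leq C\big(\|u\|_\nu\|D^\eps_\tau u\|_\nu+\|D^\eps_\tau u\|^2_\nu\big).
\]
The integral of the right-hand side over $s$ is $O(\eps\mathcal N^2)$.
\end{proof}

With $\alpha$ as in \eqref{alpha}, let $H$ be the operator associated with $q(u)=\int e_u\dx s$ on $\cH$, and let $q_k(u)=q(u)+k^2\|u\|^2$. For a bounded $w\geq0$ we write $L=-\dr_s^2+w$, and we denote the quadratic form of $L+k^2$ by $L_k[\,\cdot\,]$. For a phase $\varphi$, let $U_\varphi$ be the isometry $f\mapsto e^{i\varphi(s,\tau)}f(s)$. Suppose that
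\begin{equation}\label{goal}
\big\|(H+k^2)^{-1}-U_\varphi(L+k^2)^{-1}U_\varphi^*\big\|\leq C/k\qquad\mbox{for }k=\eps\sqrt K .
\end{equation}
Then
\begin{equation}\label{goal2}
\Err_K\big(\eps,\A;\eps^{-2}w(\cdot/\eps),\varphi(\cdot/\eps,\cdot)\big)\leq C\eps K^{-1/2}.
\end{equation}
Indeed, the dilation $s\mapsto s/\eps$ turns $q_\eps$ into $\eps^{-2}q$. So \eqref{goal} gives the bound $C\eps^2/k=C\eps K^{-1/2}$ for the operator of $q_\eps$. Lemma~\ref{lem-abs}(iii) allows us to add $V(s)$ on both sides, because it commutes with $U_\varphi$. Lemmas~\ref{lem-geom} and~\ref{lem-abs}(i) then account for the geometry with an error $C\eps/K$.

The bound \eqref{goal} is trivial for $k\geq1$. From now on $0<k\leq1$.

\subsection{The Ginzburg--Landau state}

Let $I$ be bounded and $u,v\in\cH(I)$. The following facts hold by density. The function $\langle u,v\rangle_\nu$ is absolutely continuous, with derivative $\langle D_su,v\rangle_\nu+\langle u,D_sv\rangle_\nu$. We have $r_u\in H^1(I)$ and $|r_u'|^2\leq e_u$. Multiplication by a function in $H^1(I)$ preserves $\cH(I)$.

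The embedding of $\cH(I)$ in $L^2$ is compact. Indeed, along a bounded sequence, $\nabla u=Du-i\alpha u$ is bounded in $L^1_\loc$, so a subsequence converges almost everywhere. Moreover $J|u|$, extended by zero in $\tau$, is bounded in $H^1(I\times\R^{d-1})$, and hence in some $L^p$ with $p>2$.

The next lemma says that, whatever the field, a cross section has at most one state of low energy. Related lower bounds on higher magnetic eigenvalues can be found in \cite{LLPP}.

\begin{lemma}\label{lem-gap}
For $u,g\in\cH(I)$ and almost every $s\in I$,
\[
\Var|u|\leq Ce_u,\qquad\rho_u\rho_g-|\langle u,g\rangle_\nu|^2\leq C(e_u\rho_g+\rho_ue_g).
\]
\end{lemma}

\begin{proof}
By density we may take smooth functions and fix $s$. The first bound follows from \eqref{gs} and the diamagnetic inequality.

Suppose that $u$ and $g$ are orthonormal in $L^2(\nu)$. Let $v_z=z_1u+z_2g$, with $z$ uniformly distributed on the unit sphere of $\mathbb C^2$. Since $|z_1|^2$ is uniform on $[0,1]$, unitary invariance shows that the average of $|v_z(\tau)|$ over $z$ is $\frac23(|u(\tau)|^2+|g(\tau)|^2)^{1/2}$. Hence $\av{|v_z|}\leq\frac23\sqrt2$ for some $z$. For this $z$ we have $\Var|v_z|\geq\frac19$, and so $e_u+e_g\geq c$.

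In general, assume $\rho_g>0$ and let $v=u-\rho_g^{-1}\langle g,u\rangle_\nu\,g$. By homogeneity, $\rho_v\rho_g\leq C(e_v\rho_g+\rho_ve_g)$. The left-hand side equals $\rho_u\rho_g-|\langle u,g\rangle_\nu|^2$. On the right we use $\rho_v\leq\rho_u$ and $e_v\rho_g\leq2e_u\rho_g+2\rho_ue_g$.
\end{proof}

\begin{lemma}\label{lem-glue}
\begin{enumerate}
\item[\rm(i)] The truncation $u^*=u/\max(1,r_u)$ satisfies $e_{u^*}\leq e_u$.
\item[\rm(ii)] Let $Q$ be a unit interval and $\chi$ an affine map of $Q$ onto $(0,1)$. If $u,g\in\cH(Q)$ and $\rho_u,\rho_g\leq1$, there is a constant $z$ with $|z|=1$ such that
\[
\cG_Q\big(\chi u+(1-\chi)zg\big)\leq C\big(\cG_Q(u)+\cG_Q(g)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\chi(s)$ we have $e_{\chi u}=\chi^2(e_u-r_u'^2)+((\chi r_u)')^2$. Taking $\chi=1/\max(1,r_u)$ gives (i).

For (ii), we claim that for almost every $s$
\[
\min_{|z|=1}\|u-zg\|_\nu^2=(r_u-r_g)^2+2\big(r_ur_g-|\langle u,g\rangle_\nu|\big)\leq C\big(e_u+e_g+(1-\rho_u)^2+(1-\rho_g)^2\big).
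\]
If $\rho_u,\rho_g\geq\frac12$, this follows from Lemma~\ref{lem-gap}. Otherwise the last bracket is at least $\frac14$, while the left-hand side is at most $4$.

Choose $s\in Q$ at which the bracket does not exceed its integral, and take the optimal $z$ there. The derivative of $\Delta=\|u-zg\|_\nu$ is bounded by $\sqrt{e_u}+\sqrt{e_g}$. Hence $\sup_Q\Delta^2\leq C(\cG_Q(u)+\cG_Q(g))$. For $v=\chi u+(1-\chi)zg$ we have $e_v\leq C(e_u+e_g+\Delta^2)$ and
\[
1-\rho_v=\chi(1-\rho_u)+(1-\chi)(1-\rho_g)+\chi(1-\chi)\Delta^2 .
\]
Since $\Delta\leq2$, the assertion follows.
\end{proof}

\begin{proposition}\label{prop-GL}
Ginzburg--Landau states exist. Each of them belongs to $\cH_\loc$, the function $w=1-\rho_g$ takes values in $[0,1]$, and the following hold.
\begin{enumerate}
\item[\rm(a)] $\int\langle Dv,Dg\rangle_\nu\dx s=\int w\langle v,g\rangle_\nu\dx s$ for all $v\in\cH$ that vanish for large $|s|$. Moreover $\langle g,D_sg\rangle_\nu=-w'/2$.
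\item[\rm(b)] $|w'|\leq\sqrt2\,w$, and $\int e_g|F|^2\dx s\leq C\int w(|F|^2+|F'|^2)\dx s$ for all $F\in H^1(\R)$.
\item[\rm(c)] For all $u\in\cH_\loc$ and $s_0\in\R$,
\[
w(s_0)\rho_u(s_0)\leq C\int e^{-c|s-s_0|}e_u(s)\dx s .
\]
In particular, $\int w\rho_u\dx s\leq Cq(u)$ for $u\in\cH$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Existence and (a).} By the compact embedding and Fatou's lemma, $\cG_{(-R,R)}$ has a minimizer $g_R$. By Lemma~\ref{lem-glue}(i), every minimizer satisfies $\rho_{g_R}\leq1$. Put $w_R=1-\rho_{g_R}$. The Euler--Lagrange equation is the identity in (a) for $g_R$ and $w_R$, and it holds for all $v\in\cH((-R,R))$.

Take $v=\chi g_R$ with $\chi\in H^1(-R,R)$ real. The imaginary part gives $\int\chi'\Im\langle g_R,D_sg_R\rangle_\nu=0$. Since $\chi'$ is arbitrary, $\Im\langle g_R,D_sg_R\rangle_\nu=0$. The real part gives
\begin{equation}\label{dens}
e_{g_R}=w_R-w_R^2-\tfrac12w_R''
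\end{equation}
in the sense of distributions. Thus $g_R$ is bounded in $\cH(I)$ for each bounded $I$. So limits $g$ exist, and they are also weak limits in each $\cH(I)$.

The functions $w_R\in[0,1]$ converge to $w$ in $L^1_\loc$. Hence both statements in (a) pass to the limit, and \eqref{dens} holds for $g$ and $w$ too. It follows that the positive measures $e_{g_R}\dx s$ converge vaguely to $e_g\dx s$. Therefore
\begin{equation}\label{enconv}
\cG_I(g_R)\to\cG_I(g)\qquad\mbox{for every bounded interval }I .
\end{equation}

\emph{Proof of (b).} We have $-\frac12w''+w=e_g+w^2$ on $\R$, and $w$ is bounded. So
\begin{equation}\label{conv}
w(s_0)=\frac1{\sqrt2}\int e^{-\sqrt2|s-s_0|}(e_g+w^2)(s)\dx s .
\end{equation}
This gives $|w'|\leq\sqrt2\,w$, and also $\int_Q(e_g+w^2)\leq C\inf_Qw$ for every unit interval $Q$. To conclude, use $\sup_Q|F|^2\leq2\int_Q(|F|^2+|F'|^2)$ and sum over a partition into unit intervals.

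\emph{Proof of (c).} By homogeneity we may assume $\rho_u(s_0)=1$. Let $I_n=(s_0-n,s_0+n)$ for $n\geq1$. We compare $g_R$ with a function that equals $u^*$ on $I_n$ and $z_\pm g_R$ to the right and to the left of $I_{n+1}$. On the two remaining unit intervals this function is given by Lemma~\ref{lem-glue}(ii), which also determines $z_\pm$. The constants $z_\pm$ do not change the energy outside $I_{n+1}$.

Put $x_n=\cG_{I_n}(g)$ and $y_n=\cG_{I_n}(u^*)$. Minimality and \eqref{enconv} give
\[
x_n\leq x_{n+1}\leq C(x_{n+1}-x_n)+Cy_{n+1}.
\]
Hence $x_n\leq\theta x_{n+1}+y_{n+1}$ with $\theta=C/(C+1)<1$. Fix $\vartheta$ with $\max(\theta,e^{-\sqrt2})<\vartheta<1$. The sum $\Sigma=\sum_n\vartheta^nx_n$ is finite, because $x_n\leq Cn$. It satisfies $\Sigma\leq(\theta/\vartheta)\Sigma+\sum_n\vartheta^ny_{n+1}$. Together with \eqref{conv}, this yields
\[
w(s_0)\leq C\Sigma\leq C\sum_n\vartheta^ny_n .
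\]
On $I_n$ we have $(1-\rho_{u^*})^2\leq4|r_u-1|^2\leq4n\int_{I_n}e_u$. Therefore $y_n\leq(1+4n^2)\int_{I_n}e_u$, and the first inequality in (c) follows. The second one is obtained by integrating over $s_0$.
\end{proof}

\subsection{A one-dimensional estimate}

For $f=(L+k^2)^{-1}\xi$, the energy identity gives
\begin{equation}\label{energy}
\|f'\|+\|\sqrt wf\|+k\|f\|\leq Ck^{-1}\|\xi\| .
\end{equation}
The next lemma gains half a power of $k$. This gain is responsible for the rate in Theorem~\ref{thm-all}.

\begin{lemma}\label{lem-1D}
If $0\leq w\leq1$ and $|w'|\leq\sqrt2\,w$, then
\[
\|\sqrt wf'\|+\|wf\|+\|f''\|\leq Ck^{-1/2}\|\xi\| .
\]
\end{lemma}

\begin{proof}
By linearity we may assume $\xi\geq0$ and $\|\xi\|=1$. Then $f\geq0$ and $f\in H^2(\R)$. Multiply the equation $-f''+(w+k^2)f=\xi$ by $|f'|$ and integrate. Since $\int f''|f'|=0$, we get
\[
\int wf|f'|\leq\int\xi|f'|\leq k^{-1}.
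\]
Next, $(-\dr_s^2+2)f\geq0$. So $f$ is the convolution of $e^{-\sqrt2|s|}$ with a non-negative function, and $|f'|\leq\sqrt2f$. Thus $\int wf'^2\leq\sqrt2/k$. Finally $wf\leq f''+\xi$, whence
\[
\|wf\|^2\leq\int wf(f''+\xi)=-\int wf'^2-\int w'ff'+\int wf\xi\leq\frac{\sqrt2}k+\|wf\| .
\]
This bounds $wf$. The bound on $f''$ follows from the equation.
\end{proof}

\subsection{Proof of Theorem \ref{thm-all}}

Let $g$ be a Ginzburg--Landau state and $w=1-\rho_g$. Define the contraction $Gf=f(s)g(s,\tau)$. Its adjoint is $G^*v=\langle g,v\rangle_\nu$. We put $P=1-GG^*$. By Lemma~\ref{lem-gap},
\[
\|Pv\|_\nu^2\leq\rho_v-|\langle g,v\rangle_\nu|^2\leq w\rho_v+C(e_v+e_g\rho_v).
\]
We integrate, and use Proposition~\ref{prop-GL}(b) with $F=r_v$ and then (c). This gives
\begin{equation}\label{poinc}
\|Pv\|^2+\|\sqrt wv\|^2\leq Cq(v),\qquad v\in\cH .
\end{equation}

Let $\|\xi\|=1$, and put $f=(L+k^2)^{-1}G^*\xi$ and $u_0=fg$. By (b), $u_0\in\cH$. By (b) and Lemma~\ref{lem-1D},
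\begin{equation}\label{fD}
\|f'D_sg\|^2\leq C\big(\|\sqrt wf'\|^2+\|f''\|^2\big)\leq C/k .
\end{equation}
Apply (a) to $\bar fv$ with $v\in C_0^\infty(\R\times\omega)$, and integrate by parts in $s$. We find
\begin{equation}\label{qv}
q(v,u_0)=\int\big((wf-f'')\langle v,g\rangle_\nu-2f'\langle v,D_sg\rangle_\nu\big)\dx s .
\end{equation}
This identity extends to all $v\in\cH$. Since $\langle g,D_sg\rangle_\nu=-w'/2$, the residual is
\[
\cR(v)=\langle v,\xi\rangle-q_k(v,u_0)=\langle v,P\xi+2f'D_sg\rangle=\langle Pv,\xi+2f'D_sg\rangle-\langle v,w'f'g\rangle .
\]
By \eqref{poinc}, \eqref{fD}, the bound $|w'|\leq\sqrt2w$ and Lemma~\ref{lem-1D}, we obtain $|\cR(v)|^2\leq Ck^{-1}q(v)$.

Taking $v=u_0$ in \eqref{qv} gives $q_k(u_0)=\int\rho_g\big(|f'|^2+(w+k^2)|f|^2\big)$. Hence, by \eqref{energy} and Lemma~\ref{lem-1D},
\[
0\leq L_k[f]-q_k(u_0)=\int w\big(|f'|^2+(w+k^2)|f|^2\big)\leq C/k .
\]
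We also have $\langle\xi,u_0\rangle=L_k[f]=\langle\xi,G(L+k^2)^{-1}G^*\xi\rangle$. Lemma~\ref{lem-abs}(ii) now yields
\begin{equation}\label{withG}
0\leq(H+k^2)^{-1}-G(L+k^2)^{-1}G^*\leq C/k .
\end{equation}

It remains to replace $G$ by $U_\varphi$, where $\varphi=\arg g$. Since $0\leq\av{|g|}\leq1$, we have
\[
(1-\av{|g|})^2\leq1-\av{|g|}^2=w+\Var|g| .
\]
Therefore
\[
\|g-e^{i\varphi}\|_\nu^2=\Var|g|+(1-\av{|g|})^2\leq w+Ce_g .
\]
By (b) and \eqref{energy}, $\|(G-U_\varphi)(L+k^2)^{-1}\|\leq C/k$. This bound, its adjoint and \eqref{withG} prove \eqref{goal}. The theorem follows from \eqref{goal2}.\qed

\subsection{Proof of Corollary \ref{cor-ev}}

Let $E=\E_n(\cT_W)$ and $E'=\E_n(\cL_{\eps,\A})-\eps^{-2}\la_1$. Choose $K=K_0+|E|$, so that $K/2\leq E+K\leq2K$. The min-max principle for the two resolvents gives
\[
\big|(E'+K)^{-1}-(E+K)^{-1}\big|\leq C\eps K^{-1/2}.
\]
If $\eps^2K$ is small enough, the right-hand side is at most $1/(4K)$. Then $E'+K\leq4K$, and $|E'-E|\leq8C\eps K^{3/2}$.\qed

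\section{Proofs for smooth fields}\label{sec-smooth}

Fix an integer $N\geq\max(2,6\delta)$. Constants may now depend on $\cB$ and $\delta$, but not on $\eps$, $b$ or $K$. We have $\eps\leq k\leq1$, and we put
\[
m_0=k^{5/6},\qquad M=m_0^2/k^2=k^{-1/3}.
\]

\subsection{Preliminaries}

After the gauge transformation in Theorem~\ref{thm-smooth}, the stretched potential $\alpha=(\alpha_1,\alpha_\perp)$ associated with $b\A$ satisfies
\begin{equation}\label{gauge}
\av{\alpha_1}=0,\qquad\tau\cdot\alpha_\perp=0 .
\end{equation}
Its derivatives of order $j$ are $O(\eps^{1+j-\delta})$ for bounded $\tau$.

In this section $\phi(s,\cdot)$ is the minimizer of $\|\alpha_\perp+\nabla_\tau\phi\|_\nu$ with zero mean. It depends linearly and boundedly on $\alpha_\perp(s,\cdot)$. We put $a=\alpha+\nabla\phi$, with the gradient taken in all variables, and $w=\|a\|_\nu^2$. Then $\WC=\eps^{-2}w(\cdot/\eps)$, and
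\begin{equation}\label{coul}
\av{a_1}=0,\qquad\langle\nabla_\tau v,a_\perp\rangle_\nu=0\quad\mbox{for all }v\in H^1_\nu .
\end{equation}
It suffices to prove \eqref{goal} for this $w$, with $\varphi=0$.

Replace $\alpha$ by its Taylor polynomial of degree $N$ in $\tau$, and subtract from the first component its mean. This changes $\alpha$, $\dr_s\alpha$ and $\sqrt w$ uniformly by $O(\eps^{N+2-\delta})=O(k^2)$. The forms $q_k$ and $L_k$ therefore change by factors between $(1+Ck)^{-2}$ and $(1+Ck)^2$. By Lemma~\ref{lem-abs}(i), both resolvents change by $O(1/k)$.

We may thus assume that $\alpha(s,\cdot)$ lies in the finite-dimensional space $\cP$ of polynomial vector fields of degree at most $N$ that satisfy \eqref{gauge}. Since $N\geq6\delta$, we have for small $\eps$
\begin{equation}\label{top}
\|\dr_s^N\alpha\|_{L^\infty(\omega)}+\|\dr_s^Na\|_\nu\leq C\eps^{N+1-\delta}\leq m_0^{N+1}.
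\end{equation}

A polynomial field $\alpha_\perp$ with $\tau\cdot\alpha_\perp=0$ can be a gradient on $\omega$ only if it vanishes. Indeed, it is then the gradient of a polynomial that is constant along rays. By equivalence of norms in finite dimension,
\begin{equation}\label{equiv}
\|\dr_s^j\alpha_\perp\|_{L^\infty(\omega)}+\|\dr_s^j\phi\|_\nu\leq C\|\dr_s^ja\|_\nu,\qquad\|\alpha\|_{L^\infty(\omega)}\leq C\big(\|a\|_\nu+\|\dr_sa\|_\nu\big).
\end{equation}

For $\Lambda\geq1$ we introduce the weights
\[
m_\Lambda(s)=\max\Big(m_0,\ \max_{0\leq j<N}\big(\Lambda^{-1}\|\dr_s^ja(s,\cdot)\|_\nu\big)^{1/(j+1)}\Big),\qquad m=m_1,\qquad\tilde m=\min(m,1).
\]
They are bounded for each fixed $\eps$, and $w\leq m^2$. Differentiating the term that realizes the maximum and using \eqref{top}, we get $|m_\Lambda'|\leq m_\Lambda^2$ almost everywhere. In other words, $1/m_\Lambda$ is $1$-Lipschitz.

\begin{lemma}\label{lem-FP}
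For $f\in H^2(\R)$ and $v\in\cH$,
\begin{align}
\|m^2f\|+\|mf'\|&\leq C\|(L+m_0^2)f\|,\label{max}\\
\|\tilde mv\|^2&\leq C\big(q(v)+m_0^2\|v\|^2\big).\label{magFP}
\end{align}
\end{lemma}

\begin{proof}
\emph{A local inequality.} Partition $\R$ into intervals $I$ of length $1/(2m(s_I))$, where $s_I$ is an endpoint of $I$. On $I$, the weight $m$ is comparable to $m(s_I)$. By \eqref{top}, $a$ differs on $I$ by at most $m_0$ from its Taylor polynomial of degree $N-1$ at $s_I$. Norms on polynomials of fixed degree are equivalent, with the same constants when the coefficients lie in a Hilbert space. Hence the mean of $w+m_0^2$ over $I$ is comparable to $m(s_I)^2$.

Multiply the inequality $|f(s)|^2\leq2|f(y)|^2+2|I|\int_I|f'|^2$ by $w(y)+m_0^2$, and integrate over $s,y\in I$. We get
\begin{equation}\label{locFP}
\int_Im^2|f|^2\leq C\int_I\big(|f'|^2+(w+m_0^2)|f|^2\big).
\end{equation}

\emph{Proof of \eqref{max}.} Write $S=L+m_0^2$, with quadratic form $S[\,\cdot\,]$. We have $m_\Lambda\leq\max(m_0,\Lambda^{-1/N}m)$. By \eqref{locFP} we can therefore fix $\Lambda$ so that
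\[
\|m_\Lambda F\|^2\leq m_0^2\|F\|^2+\tfrac14S[F]\qquad\mbox{for all }F\in H^1(\R).
\]
Take $F=m_\Lambda f$ and put $Z=\|m_\Lambda^2f\|$. Then
\[
S[F]=\Re\langle m_\Lambda^2f,Sf\rangle+\|m_\Lambda'f\|^2\leq Z\|Sf\|+Z^2,\qquad m_0^2\|F\|^2\leq m_0^2\|f\|Z\leq Z\|Sf\| .
\]
So $Z\leq\frac53\|Sf\|$. Moreover $\|m_\Lambda f'\|\leq S[F]^{1/2}+Z$. Since $m\leq\Lambda m_\Lambda$, this proves \eqref{max}.

\emph{Proof of \eqref{magFP}.} Let $Q=(0,1)$. Let $p$ be a polynomial in $s$ of degree less than $N$ with values in $\cP$, and let $|p|$ be its norm in this finite-dimensional space. In this paragraph norms of $v$ are taken on $Q\times\omega$, and $E=\|(\nabla+ip)v\|^2$. We claim that
\begin{equation}\label{cell}
\min(1,|p|^2)\|v\|^2\leq CE .
\end{equation}
We use a classical commutator argument; compare \cite{HM}. Let $\beta_{jl}=\dr_jp_l-\dr_lp_j$, and fix a non-zero $\zeta\geq0$ in $C_0^\infty(Q\times\omega)$. If $\beta=0$, then $p$ is a gradient, and \eqref{gauge} forces $p=0$. Hence $\int\zeta|\beta|^2\dx s\dx\tau\geq c|p|^2$.

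We have $[\dr_j+ip_j,\dr_l+ip_l]=i\beta_{jl}$. Apply this to $v$, pair with $\zeta\beta_{jl}v$, and integrate by parts. Since $J$ is bounded below on the support of $\zeta$, we obtain
\[
\int\zeta|\beta|^2|v|^2\dx s\dx\tau\leq C|p|\big(E+E^{1/2}\|v\|\big).
\]
By the diamagnetic inequality and the Poincar\'e inequality on $Q\times\omega$, the function $|v|$ is within $CE^{1/2}$ of its mean in $L^2$. So the left-hand side is at least $c|p|^2\|v\|^2-C|p|^2E$. This gives $|p|^2\|v\|^2\leq C(1+|p|^2)E$, which is \eqref{cell}.

On any unit interval, let $p$ be the Taylor polynomial of $\alpha$ in $s$ of degree $N-1$. By \eqref{top}, $\alpha-p$ and $\dr_s(\alpha-p)$ are $O(m_0)$ there, and so $\sqrt w\leq C(|p|+m_0)$. Summing \eqref{cell} over a partition into unit intervals, we find
\[
\int\min(w,1)\rho_v\leq C\big(q(v)+m_0^2\|v\|^2\big).
\]
Finally, multiply \eqref{locFP} by $(\tilde m/m)^2(s_I)\leq1$, take $f=r_v$, and sum over $I$. Since $w\,\tilde m^2/m^2\leq\min(w,1)$ and $|r_v'|^2\leq e_v$, we get \eqref{magFP}.
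\end{proof}

\subsection{Proof of Theorem \ref{thm-smooth}}

Let $\|\xi\|=1$, $\xi_0=\av\xi$ and $f=(L+k^2)^{-1}\xi_0$. By \eqref{max}, $\|m^2f\|+\|mf'\|\leq CM$.

Since $1/m$ is $1$-Lipschitz, we can mollify the indicator function of $\{m\leq\frac12\}$ at unit scale. This gives a function $\chi(s)$ with uniformly bounded derivatives, equal to $1$ where $m\leq\frac13$ and supported in $\{m\leq1\}$. Put $F=\chi f$. Then $(L+k^2)F=\xi_0+\ell$, where $\ell=(\chi-1)\xi_0-2\chi'f'-\chi''f$. The functions $\ell$ and $F-f$ are supported in $\{m\geq\frac13\}$, and
\begin{equation}\label{F}
\|\ell\|+\|F-f\|+\|m^2F\|+\|mF'\|+\|F''\|\leq CM .
\end{equation}
On the support of $\chi$, \eqref{equiv} gives
\begin{equation}\label{sizes}
\|\alpha\|_{L^\infty(\omega)}+\|a\|_\nu\leq Cm,\qquad\|\phi\|_\nu\leq C\sqrt w\leq Cm,\qquad\|\dr_sa\|_\nu+\|\dr_s\phi\|_\nu\leq Cm^2 .
\end{equation}

We apply Lemma~\ref{lem-abs}(ii) with $u_0=F\,(1+i\phi)$. This function belongs to $\cH$ because $\alpha$ is bounded. With $\mathbf e_1$ the unit vector in the $s$ direction,
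\[
Du_0=F'(1+i\phi)\,\mathbf e_1+F\,(ia-\phi\alpha).
\]

\paragraph{The linear term} By \eqref{F}, \eqref{sizes} and \eqref{energy},
\begin{equation}\label{t1}
|\langle\xi,u_0\rangle-\langle\xi_0,f\rangle|\leq\|F-f\|+C\|\sqrt wf\|\leq C/k .
\end{equation}

\paragraph{The quadratic term} On the support of $\chi$ we have $\|1+i\phi\|_\nu^2=1+O(m^2)$ and $\|ia-\phi\alpha\|_\nu^2=w+O(m^4)$. Since $\av{a_1}=0$, we also have
\[
\langle1+i\phi,ia_1-\phi\alpha_1\rangle_\nu=\av{\phi\,\dr_s\phi}+i\av{\phi^2\alpha_1}=O(m^3).
\]
Using \eqref{F} and $k\leq m$, we infer that
\begin{equation}\label{t2}
q_k(u_0)=L_k[F]+O(M^2)=\langle F,\xi_0+\ell\rangle+O(M^2)=\langle\xi_0,f\rangle+O(M^2).
\end{equation}

\paragraph{The residual} We integrate by parts in $s$ and use \eqref{coul}. This gives $\cR(v)=\langle v,Z\rangle+\langle Dv,F\phi\alpha\rangle$, where
\[
Z=\xi+(F''-k^2F)(1+i\phi)+2iF'a_1-F'\phi\alpha_1+iF\dr_sa_1-F\,\alpha\cdot a .
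\]
By \eqref{F} and \eqref{sizes}, $\|Z\|+\|F\phi\alpha\|\leq CM$. By \eqref{coul}, $\av{\alpha\cdot a}=w-\av{a_1\dr_s\phi}$. The main terms therefore cancel in the mean of $Z$:
\[
\av Z=-\ell-F'\av{\phi\alpha_1}+F\av{a_1\dr_s\phi},\qquad\big\|\av Z/\tilde m\big\|\leq CM .
\]
Next, $\Var v\leq C(e_v+\tilde m^2\rho_v)$. This is trivial where $m\geq1$, and elsewhere it follows from \eqref{gs} and \eqref{equiv}. Splitting $v=(v-\av v)+\av v$ and using \eqref{magFP}, we obtain
\begin{equation}\label{t3}
|\cR(v)|^2\leq CM^2\big(q(v)+\|\tilde mv\|^2\big)\leq CM^3q_k(v).
\end{equation}

Since $M^3=1/k$, the estimates \eqref{t1}--\eqref{t3} give
\[
\big|\langle\xi,(H+k^2)^{-1}\xi\rangle-\langle\xi_0,(L+k^2)^{-1}\xi_0\rangle\big|\leq C/k .
\]
Both operators in \eqref{goal} are self-adjoint, so this is \eqref{goal} with $\varphi=0$. The resolvent estimate follows from \eqref{goal2}. The proof of Corollary~\ref{cor-ev} applies without change.\qed

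\section{Limiting models and optimality}\label{sec-lim}

\subsection{Proof of Corollaries \ref{cor-delta} and \ref{cor-limits}}

Let $W_n\geq0$ be bounded functions. We write $W_n\to(O,\mu)$ if $W_n\dx s\to\mu$ vaguely on $O$ and $\int_IW_n\to\infty$ for every open interval $I\not\subset O$. The following lemma is elementary and of a well-known type; compare \cite{DM}.

\begin{lemma}\label{lem-meas}
\begin{enumerate}
\item[\rm(a)] Every sequence $W_n$ has a subsequence that converges to some pair $(O,\mu)$. Every pair is the limit of a sequence $\sigma_n^2$ with real $\sigma_n\in C_0^\infty(\R)$.
\item[\rm(b)] If $W_n\to(O,\mu)$, then $R_n=(\cT_{W_n}+K)^{-1}$ converges strongly to $R=(\cT_{O,\mu}+K)^{-1}$. The convergence is in norm if, in addition, $W_n\to0$ uniformly outside a bounded interval.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extract a subsequence along which $\int_IW_n$ converges in $[0,\infty]$ for every open interval $I$ with rational endpoints. Let $O$ be the union of those $I$ for which the limit is finite. Then extract a further subsequence that converges vaguely on $O$.

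Conversely, let compact sets $C_n$ exhaust $O$, and let finite sets $Z_n$ increase to a dense subset of $\R\setminus O$. Mollify $\mu|_{C_n}+n\sum_{z\in Z_n}\delta_z$ at scale $1/n$. Then approximate the result uniformly, within $1/n$, by some $\sigma_n^2$.

(b) Let $\xi_n\rightharpoonup\xi$ and $f_n=R_n\xi_n$. Both $\|f_n\|_{H^1}$ and $\int W_n|f_n|^2$ are bounded. Along a subsequence, $f_n\to f$ weakly in $H^1$ and locally uniformly. The limit vanishes outside $O$ and belongs to $L^2(\mu)$. It satisfies the weak equation for $\cT_{O,\mu}+K$ against all test functions in $H^1$ with compact support in $O$. These are dense in the form domain, as the truncations $(|v|-\eta)_+v/|v|$ show. Hence $R_n\xi_n\rightharpoonup R\xi$.

Applying this twice, we get $\|R_n\xi\|^2=\langle\xi,R_nR_n\xi\rangle\to\|R\xi\|^2$. So the convergence is strong.

For the last assertion we may assume $W_n=0$ for $|s|>R_0$. If $\xi_n\rightharpoonup\xi$, then $d_n=(R_n-R)\xi_n$ tends to zero locally uniformly, and $(-\dr_s^2+V+K)d_n=0$ for $|s|>R_0$. Let $\chi$ be a smooth function supported in that region and equal to $1$ near infinity. Then $\frac K2\|\chi d_n\|^2\leq\|\chi'd_n\|^2\to0$. So $\|d_n\|\to0$. Since every bounded sequence has a weakly convergent subsequence, $\|R_n-R\|\to0$.
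\end{proof}

\paragraph{Corollary \ref{cor-delta}} Suppose that $\cA^{[l]}=0$ on an open interval $I$ for all $l<j$. Then Taylor's formula gives
\[
\WC=\eps^{2(j-\delta)}\big(W_j+O(\eps)\big)\qquad\mbox{uniformly on }I .
\]
By the observation preceding \eqref{equiv}, $W_j(s)>0$ whenever $\cA^{[j]}(s,\cdot)\neq0$.

If $I\subset O_\delta$, take for $j$ the least positive integer with $j\geq\delta$. Then $\WC$ converges uniformly on $I$ to the density of $\mu$. If $I\not\subset O_\delta$, take the least $j$ for which $\cA^{[j]}$ does not vanish identically on $I$. Then $j<\delta$ and $\int_I\WC\to\infty$. Thus $\WC\to(O_\delta,\mu)$. Since $\WC=0$ for large $|s|$, Theorem~\ref{thm-smooth} and Lemma~\ref{lem-meas}(b) conclude the proof.\qed

\paragraph{Corollary \ref{cor-limits}} The strong convergence in (i) follows from Theorem~\ref{thm-all} and Lemma~\ref{lem-meas}. Suppose that $\cA_n=0$ for $|s|>R_0$. Apply Proposition~\ref{prop-GL}(c) to a function $u=u(s)$ that vanishes for $|s|\leq R_0/\eps_n$, equals $1$ for $|s|\geq R_0/\eps_n+1$, and is affine in between. We obtain $W_n\leq C\eps_n^{-2}e^{-c/\eps_n}$ for $|s|\geq R_0+1$. So the convergence is in norm.

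For (ii), take $\sigma_n$ from Lemma~\ref{lem-meas}(a). For $b=\eps^{-1}$ and
\[
\cA=\big((\Var\tau_2)^{-1/2}\sigma_n(s)\,t_2,\,0,\dots,0\big)
\]
we have $\WC=\sigma_n^2$. It remains to choose $\eps_n\to0$ so small that the error in Theorem~\ref{thm-smooth} is at most $1/n$.\qed

\subsection{Proof of Proposition \ref{prop-opt}}

A non-negative potential cannot lower any eigenvalue. We construct a magnetic field that lowers a second eigenvalue by an amount of order $\eps$.

Choose an even $V_0\in C_0^\infty(\R)$ with $|V_0|\leq\frac12$ such that $-\dr_s^2+V_0$ has at least two negative eigenvalues. Let $E$ be the second one. Its eigenfunction $f$ is odd, and we normalize it by $f'(0)=1$. In a straight tube, $\cL_{\eps,\A}-\eps^{-2}\la_1$ is unitarily equivalent, through $\psi=Ju$, to the operator $H_\eps$ of the form $q_\eps$.

By Lemma~\ref{lem-abs}(iii) and the min-max principle,
\[
\big|(\E_2(H_\eps+V_0)+K)^{-1}-(\E_2(\cT_W+V_0)+K)^{-1}\big|\leq4\,\Err_K(\eps,\A_\eps;W,\varphi).
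\]
Since $W\geq0$, we have $\E_2(\cT_W+V_0)\geq E$. It therefore suffices to find $\A_0$ such that $\E_2(H_\eps+V_0)\leq E-c\eps$.

Take $\zeta_1,\zeta_2\in C_0^\infty(\omega)$ real, with disjoint supports and $\av{\zeta_j}=1$. Take a real $\zeta\in C_0^\infty(\R^{d-1})$ equal to $0$ on the support of $\zeta_1$ and to $1$ on that of $\zeta_2$. For $\eta,l\in(0,1)$ to be chosen, let $\theta\in C_0^\infty(-l,l)$ be real with $\int\theta=\pi$. We put $\A_0(s,\tau)=(\theta(s)\zeta(\tau),0,\dots,0)$. With $y=(|s|-\eps l)_+$, define
\[
v_j=f(y)+\eta\,(\eps-y)_+\,\zeta_j(\tau),\qquad u_1=v_1,\qquad u_2=v_2\exp\Big(-i\int_{-\infty}^{s/\eps}\theta\Big).
\]
In the layer $|s|\leq\eps l$ we have $v_j=\eps\eta\zeta_j$. So $\A_\eps$ vanishes there on the support of $u_1$, and it is cancelled by the phase on the support of $u_2$. Outside the layer $\A_\eps=0$. Hence $q_\eps(u_j)$ equals the non-magnetic energy of $v_j$.

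Inside the layer $u_1$ and $u_2$ have disjoint supports. Outside it, $u_1$ is even and $u_2$ is odd in $s$. They are therefore orthogonal both in $L^2$ and for the form of $H_\eps+V_0$.

We now expand the form of $H_\eps+V_0-E$ on $u_j$. By the eigenvalue equation, the term $f(y)$ alone contributes
\[
2\int_0^\infty\big(V_0(y+\eps l)-V_0(y)\big)f(y)^2\dx y=O(\eps l).
\]
The second term of $v_j$ alone contributes $O(\eps\eta^2)$. The cross term is $-4\eta f(\eps)+O(\eps^3)$. Altogether,
\[
q_\eps(u_j)+\langle u_j,(V_0-E)u_j\rangle\leq\eps\,(-4\eta+C\eta^2+Cl)+C\eps^2,
\]
with $C$ independent of $\eta$ and $l$. Choose first $\eta$ and then $l$ small. Since the norms $\|u_j\|$ are bounded, the min-max principle gives $\E_2(H_\eps+V_0)\leq E-c\eps$.\qed

\end{document}
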